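\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{pro}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\def\ot{\otimes}
\def\ep{\epsilon}
\def\La{\Lambda}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\Rc{\check R}
\def\tr{{\rm tr}}
\def\Tr{{\rm Tr}}
\def\uq{U_q(\widehat{sl_2})}
\def\proof{\noindent{\it Proof}. }
\def\qed{\hfill$\square$\medskip}

\title{Trace Construction of All Solutions
of the Form Factor Axioms of the XXZ Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The form factor axioms of the antiferromagnetic XXZ chain are
studied. It is proved that their solutions, with poles of order
at most $L$ at the zeros of the one particle eigenvalue of the
translation operator, are exactly the form factors of the
operators acting on $L$ consecutive sites. The minimal
$n$ particle solutions are shown to form a space of dimension
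$2\binom{2L}{n}$, and each of them comes from a local operator.
The corresponding result for towers of solutions of the qKZ
equation at other levels is also obtained.
\end{abstract}

\section{Introduction}
This paper is concerned with the completeness problem of local
fields, that is, with the question whether every solution of the
form factor axioms comes from a local operator. We answer it
affirmatively for the XXZ chain in the antiferromagnetic regime.

The axioms were formulated by Smirnov \cite{S1} for integrable
quantum field theories. They are conditions on a sequence of
meromorphic functions $F_n$ of $n$ variables. Two of them, the
exchange relation and the cyclicity, imply the quantized
Knizhnik-Zamolodchikov (qKZ) equation of level zero. The third
expresses a residue of $F_n$ by $F_{n-2}$. In the continuum the
problem has been studied by constructing solutions, sorting them
by their first non-zero member and comparing the count with a free
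or a conformal field theory
\cite{CM}\cite{S2}\cite{BBS}\cite{NT}\cite{N2}\cite{JMMT}.
For scalar S-matrices, local observables are characterized in
\cite{BC} by the axioms together with norm estimates on all $F_n$.

On a lattice the question is sharper, because the local operators
are known beforehand. Those on $L$ sites are the matrices of size
$2^L$. Consider the chain
$$
-{1\over2}\sum_{k\in\Z}
(\sigma^x_k\sigma^x_{k+1}+\sigma^y_k\sigma^y_{k+1}
+\Delta\sigma^z_k\sigma^z_{k+1}),
\qquad
\Delta={q+q^{-1}\over2},\quad -1<q<0.
$$
In the approach of \cite{DFJMN}\cite{JM} a local operator
${\cal O}$ is a linear combination of products of type I
intertwining operators of $\uq$. Its form factors in the $i$-th
vacuum are, up to normalization, the traces
\begin{equation}
F^{(i)}_n(\xi_1,\cdots,\xi_n)=
\tr_{V(\La_i)}\big(q^{2D}\,{\cal O}\,
\Psi^\ast(\xi_n)\cdots\Psi^\ast(\xi_1)\big),
\label{ff}
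\end{equation}
where $\Psi^\ast$ is the type II operator. We take (\ref{ff}) as
the definition of form factors.

Pakuliak \cite{P} and Miki \cite{M} showed that the functions
(\ref{ff}) satisfy the axioms. Kojima, Miki and Quano \cite{KMQ}
constructed solutions of the axioms by integrals, and left open
their classification and their identification with operators.
Nakayashiki \cite{N1} proved that, for generic parameters, traces
of type I and type II operators form a basis of the solutions of
the $sl_N$ qKZ equation over the field of periodic functions. He
proposed to apply such traces to the completeness problem.

A basis of this kind does not yet settle the problem. It concerns
one value of $n$, and most periodic multiples of a trace violate
the other axioms. Moreover its determinant vanishes at the very
values of the type I variables which define local operators. This
is seen from the factor $z_2-q^2z_1$ in Example 2 of \cite{N1}.

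Let $\tau(\xi)$ be the one particle eigenvalue of the translation
operator (cf. (\ref{tau})). We shall prove the following converse
of the result of Pakuliak and Miki.

\medskip
{\it Suppose that $(F_n^{(i)})$ satisfies the axioms, and that its
only poles in the physical domain are the annihilation poles and
poles of order at most $L$ at the zeros of $\tau(\xi_j)$. Then it
is given by (\ref{ff}) for a unique operator ${\cal O}$ on the
sites $1,\cdots,L$.}
\medskip

Thus the infinite system of functional equations has exactly $4^L$
independent solutions, and the support of an operator can be read
from the orders of the poles of its form factors. No integral
representation and no bound on the size of $F_n$ is assumed. If
the extra poles are allowed at other fixed points, the solutions
are given by the local operators of an inhomogeneous chain. We
also obtain the analogous statement when $q^{2D}$ is replaced by
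$x^D$, which changes the level of the qKZ equation.

The proof has two parts. First we show that the minimal $n$
particle solutions, those without annihilation poles, form a space
of dimension at most $2\binom{2L}{n}$. The sum of these numbers
over even $n$ is $4^L$. Then we show that a non-zero operator has
a non-zero form factor. For this we evaluate the trace at a point
where the intertwining operators combine to Miki's $L$-operators,
and recover this value from $F_0,\cdots,F_{2L}$ by contour
integrals.

The paper is organized as follows. Sections 2 and 3 contain the
notation and the properties of intertwining operators. The axioms
are stated in section 4 and verified for the traces in section 5.
In section 6 we state the main results and deduce them from two
propositions. Section 7 gives examples. The two propositions are
proved in sections 8 and 9. In the appendix we determine the poles
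of the trace.

\section{Preliminary}
We follow the conventions of \cite{JM}, and of \cite{N1} with
$N=2$. The algebra $\uq$ has generators $e_i$, $f_i$,
$t_i=q^{h_i}$ $(i=0,1)$ with the coproduct
$e_i\mapsto e_i\ot1+t_i\ot e_i$,
$f_i\mapsto f_i\ot t_i^{-1}+1\ot f_i$.
The evaluation module $V_\zeta$ is $V=\C v_+\oplus\C v_-$ with
$$
e_1v_-=\zeta v_+,\quad e_0v_+=\zeta v_-,\quad
f_1v_+=\zeta^{-1}v_-,\quad f_0v_-=\zeta^{-1}v_+,
$$
and $t_1v_\pm=t_0^{-1}v_\pm=q^{\pm1}v_\pm$. We denote by
$V(\La_i)$, $i\in\Z/2\Z$, the level one irreducible highest weight
modules. The operator $D$ gives their principal grading, with the
highest weight vector $|\La_i\rangle$ in degree zero.

Throughout the paper $z_a=\zeta_a^2$, $u_j=\xi_j^2$ and $p=x^2$.
We set $(w;p)=\prod_{k\geq0}(1-p^kw)$ and
$\theta_p(w)=(w;p)(p/w;p)$. Since $\theta_x(w)$ and
$\theta_x(-w)$ have no common zero, neither have the even and odd
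parts of $\theta_x$. A holomorphic function on $(\C^\ast)^n$ is
called entire.

The R matrix $\Rc(\xi)$ fixes $v_\mu\ot v_\mu$, and
$$
\Rc(\xi)\,v_\mu\ot v_{-\mu}=
{(1-q^2)\xi\over1-q^2\xi^2}\,v_\mu\ot v_{-\mu}
+{q(1-\xi^2)\over1-q^2\xi^2}\,v_{-\mu}\ot v_\mu .
$$
We have $\Rc(1)=1$ and $\Rc(\xi)\Rc(\xi^{-1})=1$. The image of
$\Rc(q)$ is the symmetric square $S^2V$. We write $\Rc_j$ for the
action on the $j$-th and $(j+1)$-th factors of $V^{\ot n}$.

We fix a number $y$ with $|y|=1$. We put $y^H=y^{h_1}$ and define
an operator $Y$ on $V^{\ot n}$ by
$Y(v\ot v_\mu)=y^{-\mu}v_\mu\ot v$ for $v\in V^{\ot(n-1)}$.

The following form of Liouville's theorem is used several times.

\begin{lem}\label{liou}
Let $0<|x|<1$ and $e\in\Z$. Let $f$ be an entire vector valued
function of one variable with $f(x\xi)=\xi^{-e}K(\xi)f(\xi)$,
where the matrix $K$ is rational and regular at $0$. Suppose that
$f$ vanishes at $s\geq0$ points $b_1,\cdots,b_s$ which are
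distinct modulo $x^{\Z}$, and that $K$ is regular at all $x^kb_l$,
$k\geq0$. Then $f=0$ if $s>e$. The same holds if $s=e$ and $K(0)$
has no eigenvalue in $(-1)^sb_1\cdots b_s\,x^{\Z}$.
\end{lem}

\proof
The function $f$ vanishes at all $x^kb_l$, $k\geq0$. Hence
$\tilde f=f/\prod_l(b_l/\xi;x)$ is entire, and
$$
\tilde f(x\xi)=\xi^{s-e}\prod_l(\xi-b_l/x)^{-1}K(\xi)\tilde f(\xi).
$$
The coefficient is bounded near $0$. So $\tilde f$ grows at most
like a power as $\xi\to0$, and has at most a pole there. Comparing
the lowest Laurent coefficients of both sides we get $\tilde f=0$.
\qed

\section{Intertwining operators}
The operators of type I and type II are the intertwiners
$$
\Phi(\zeta):V(\La_i)\to V(\La_{i+1})\ot V_\zeta,
\qquad
\Psi^\ast(\xi):V_\xi\ot V(\La_i)\to V(\La_{i+1}).
$$
Their components $\Phi_\ep$, $\Psi^\ast_\mu$ are normalized as in
\cite{JM}. We regard a product as a vector in a tensor power of
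$V$. The tensor factors are numbered from left to right for type I
and from right to left for type II. Set
$\omega=v_+\ot v_-+v_-\ot v_+$, $\rho=(q^2;q^4)/(q^4;q^4)$ and
\begin{equation}
S(\xi)=-{(q^4\xi^{-2};q^4)(q^2\xi^2;q^4)\over
\xi\,(q^4\xi^2;q^4)(q^2\xi^{-2};q^4)}\Rc(\xi),
\qquad
\tau(\xi)={\theta_{q^4}(q\xi^2)\over\xi\,\theta_{q^4}(q\xi^{-2})}.
\label{tau}
\end{equation}
Note that $S(1)=-1$, $\tau(-\xi)=-\tau(\xi)$ and
$\tau(\xi)\tau(-q\xi)=1$.

We recall the following relations from \cite{JM}. Conjugation by
$x^D$ multiplies the variable of either operator by $x$. On
$V(\La_i)$ we have
\begin{equation}
\Phi_\ep(-\zeta)=(-1)^{i+1}\ep\,\Phi_\ep(\zeta),
\qquad
\Psi^\ast_\mu(-\xi)=(-1)^i\mu\,\Psi^\ast_\mu(\xi).
\label{par}
\end{equation}
In the sense of analytically continued matrix elements,
\begin{align}
\Phi(\zeta_2)\Phi(\zeta_1)
&=-S(\zeta_1/\zeta_2)\,\Phi(\zeta_1)\Phi(\zeta_2),\nonumber\\
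\Psi^\ast(\xi_1)\Psi^\ast(\xi_2)
&=S(\xi_1/\xi_2)\,\Psi^\ast(\xi_2)\Psi^\ast(\xi_1),\label{com}\\
\Phi(\zeta)\Psi^\ast(\xi)
&=\tau(\zeta/\xi)\,\Psi^\ast(\xi)\Phi(\zeta),\nonumber
\end{align}
and
\begin{equation}
\Phi(\zeta)\Phi(-q^{-1}\zeta)=\rho^{-1}\omega,
\qquad
\lim_{\xi_1\to-q\xi_2}(1-q^{-2}u_1/u_2)
\Psi^\ast(\xi_2)\Psi^\ast(\xi_1)=\rho\,\omega .
\label{inv}
\end{equation}

For $\sigma=1,0,-1$, also written $+,0,-$, put
$$
\alpha_\sigma(w)={(q^{3\sigma+3}w;q^4)\over(q^{3\sigma+1}w;q^4)}.
$$
To two operators in a product, with the variables $t$ on the left
and $t'$ on the right, we attach the factor
$\alpha_\sigma(t'^2/t^2)$. Here $\sigma=+$ if both are of type I,
$\sigma=-$ if both are of type II, and $\sigma=0$ otherwise. The
{\it normalized product} is the product divided by the factors of
all pairs. By (\ref{com}), in a normalized product we may replace
$\Phi(\zeta)\Psi^\ast(\xi)$ by
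$(\xi/\zeta)\Psi^\ast(\xi)\Phi(\zeta)$.

Let $X(\zeta|\xi)$ be the normalized product of
$\Phi(\zeta_1)\cdots\Phi(\zeta_m)
\Psi^\ast(\xi_n)\cdots\Psi^\ast(\xi_1)$.
The first two relations of (\ref{com}) become
\begin{align}
X(\cdots\zeta_{a+1},\zeta_a\cdots|\xi)
&=t\,{1-q^2t^2\over t^2-q^2}\,\Rc_a(t)\,X(\zeta|\xi),
&&t=\zeta_a/\zeta_{a+1},\label{ex1}\\
X(\zeta|\cdots\xi_{j+1},\xi_j\cdots)
&=t^{-1}{1-q^2t^2\over t^2-q^2}\,\Rc_j(t)\,X(\zeta|\xi),
&&t=\xi_j/\xi_{j+1}.\label{ex2}
\end{align}

We fix a square root $c$ of $q$ and write $h_+=h_1$, $h_-=h_0$.
The second part of the next lemma is Miki's construction of the
$L$-operator \cite{M}.

\begin{lem}\label{poly}
(i) The matrix elements of a normalized product are Laurent
polynomials.

\noindent
(ii) The normalized product ${\cal L}_{\ep\mu}(\zeta)$ of
$\Phi_\ep(\zeta)\Psi^\ast_\mu(c\zeta)$ is the sum of
$\delta_{\ep\mu}c^{h_\ep}$ and of operators which lower the
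degree.
\end{lem}

\proof
(i) It is enough to consider $X$. For the highest-highest matrix
element with ordered indices the assertion is contained in
Proposition 3 of \cite{N1}. The other components are obtained by
solving (\ref{ex1}), (\ref{ex2}) for the component with two
indices interchanged. This requires a division by $1-t^2$. The
numerator vanishes at $t=1$, and by (\ref{par}) at $t=-1$. The
intertwining property reduces all other matrix elements to the
highest-highest ones, with Laurent polynomial coefficients.

(ii) The map
$v_\mu\ot|\La_i\rangle\mapsto c^{h_\mu}|\La_i\rangle\ot v_\mu$
commutes with $e_0,e_1$, because $c^2=q$ and $h_0+h_1=1$. Since
$V(\La_i)$ is irreducible, a map on $V_{c\zeta}\ot|\La_i\rangle$
commuting with $e_0,e_1$ is determined by its
$|\La_i\rangle$ component. For $m=n=1$ the matrix
$\langle\La_i|X|\La_i\rangle$ is diag$(1,\xi/\zeta)$ if $i=0$ and
diag$(\xi/\zeta,1)$ if $i=1$ (\cite{N1}, section 9). So the
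assertion holds on $|\La_i\rangle$. We proceed by induction on the
degree of a vector $v$, using
$$
{\cal L}(v_\mu\ot f_kv)=
(f_k\ot t_k^{-1}+1\ot f_k){\cal L}(v_\mu\ot v)
-{\cal L}(f_kv_\mu\ot t_k^{-1}v).
$$
On the right hand side the part of top degree is
$f_kc^{h_\mu}v\ot t_k^{-1}v_\mu=c^{h_\mu}f_kv\ot v_\mu$.
\qed

\section{Form factor axioms}
Let $0<|x|<|q|$ and $\zeta=(\zeta_1,\cdots,\zeta_m)\in(\C^\ast)^m$.
We set $T(\xi)=\prod_a\tau(\xi/\zeta_a)$ and
$$
A_\sigma(w)=\prod_{k\geq0}
\alpha_\sigma(p^kw)\alpha_\sigma(p^{k+1}/w),
\qquad
\pi_\pm(w)=(q^{\pm2}w;p)(q^{\pm2}p/w;p).
$$
These functions are invariant under $w\mapsto p/w$, and
\begin{equation}
A_0(p\xi^2)=\xi\,\tau(\xi)A_0(\xi^2),
\qquad
A_0(w)A_0(q^2w)=\theta_p(qw)^{-1}.
\label{A0}
\end{equation}
In the annulus $|p|\leq|w|<|q|^{-2}$ the function $B=A_-\pi_-$ is
holomorphic, and its only zeros are simple zeros at $w=1,p$. For
$|p|\leq|w|\leq1$ the only zeros of $\pi_-$ are $q^2$ and $p/q^2$.
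The {\it physical domain} is
$$
\Omega_n=\{\,|\xi_1|\leq\cdots\leq|\xi_n|\leq|x^{-1}\xi_1|\,\}.
$$

Consider meromorphic functions $F^{(i)}_n$ on $(\C^\ast)^n$ with
values in $V^{\ot n}$, where $i\in\Z/2\Z$, $n\geq0$ and
$n\equiv m$ mod $2$. We call such a family a {\it tower} if it
satisfies the following axioms. Whenever (V) is involved we assume
$x\neq-q^2$.

\medskip\noindent
(I) Parity:
$F^{(i)}_n(\cdots,-\xi_j,\cdots)=(-1)^{i+j-1}\sigma^z_jF^{(i)}_n$.

\medskip\noindent
(II) Exchange:
$F^{(i)}_n(\cdots,\xi_{j+1},\xi_j,\cdots)
=S_j(\xi_j/\xi_{j+1})F^{(i)}_n$.

\medskip\noindent
(III) Cyclicity:
$F^{(i)}_n(x\xi_1,\xi_2,\cdots,\xi_n)
=T(\xi_1)YF^{(i+1)}_n(\xi_2,\cdots,\xi_n,\xi_1)$.

\medskip\noindent
(IV) Analyticity: the only poles of
$F^{(i)}_n/\prod_{a,j}A_0(u_j/z_a)$ which meet $\Omega_n$ are
simple poles along $u_j/u_k=q^2$ and $u_j/u_k=p/q^2$, $j<k$. They
are called annihilation poles.

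\medskip\noindent
(V) Residue: with $F_{n-2}$ evaluated at $\xi_3,\cdots,\xi_n$,
\begin{align*}
&\rho^{-1}\lim_{\xi_1\to-q\xi_2}(1-q^{-2}u_1/u_2)F^{(i)}_n
=\omega\ot F^{(i)}_{n-2}\\
&\qquad
-\delta_{x,q^2}\,T(-\xi_2/q)\,Y
S_1(\xi_3/\xi_2)\cdots S_{n-2}(\xi_n/\xi_2)
\big(F^{(i+1)}_{n-2}\ot\omega\big).
\end{align*}

We denote the vector space of towers by ${\cal T}(\zeta)$. The
case of the spin chain is
\begin{equation}
x=q^2,\quad m=2L,\quad
\zeta=(-q^{-1}\eta_1,\cdots,-q^{-1}\eta_L,\eta_L,\cdots,\eta_1),
\label{loc}
\end{equation}
where $|q|<|\eta_a|\leq1$ and $0\leq\arg\eta_a<\pi$. The $\eta_a$
are the inhomogeneities. They may coincide, and for the
homogeneous chain they are all $1$. In the case (\ref{loc}) we
have $T=1$, and by (\ref{A0})
$$
\prod_{a=1}^{2L}A_0(u/z_a)
=\prod_{a=1}^L\theta_{q^4}(qu/\eta_a^2)^{-1}.
$$
So (IV) allows, besides the annihilation poles, the poles of
$\prod_{a,j}\tau(\xi_j/\eta_a)^{-1}$. For $y=1$ the axioms (II),
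(III), (V) are then Smirnov's axioms. Other values of $y$ describe
local operators multiplied by a disorder field.

For $\gamma\in\C^\ast$ let ${\cal M}_{m,n}$ be the space of pairs
$(f^{(0)},f^{(1)})$ of entire functions with values in $V^{\ot n}$
which satisfy (I) and
\begin{align}
f^{(i)}(\cdots,\xi_{j+1},\xi_j,\cdots)
&=(\xi_j/\xi_{j+1})\,\Rc_j(\xi_j/\xi_{j+1})f^{(i)},\label{m1}\\
f^{(i)}(x\xi_1,\xi_2,\cdots,\xi_n)
&=\gamma\,\xi_1^{-m}Yf^{(i+1)}(\xi_2,\cdots,\xi_n,\xi_1).
\label{m2}
\end{align}
For $n=0$ there is no condition and ${\cal M}_{m,0}=\C^2$. We call
the elements of ${\cal M}_{m,n}$ {\it minimal solutions}. From now
on $\gamma=\zeta_1\cdots\zeta_m$.

\begin{lem}\label{red}
Suppose that, for one value of $n$, the pair $F^{(i)}_n$ satisfies
(I)--(IV) and has no pole along $\xi_1=-q\xi_2$. Then
$$
f^{(i)}=F^{(i)}_n\Big/
\prod_{a,j}A_0(u_j/z_a)\prod_{j<k}B(u_j/u_k)
$$
belongs to ${\cal M}_{m,n}$.
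\end{lem}

\proof
The equations (\ref{m1}), (\ref{m2}) follow from (II), (III) and
(\ref{A0}). The axioms (I)--(III) carry the hypersurface
$\xi_1=-q\xi_2$ to each annihilation pole, with coefficients which
are regular and invertible at generic points. So all these poles
are absent. Since $S(1)=-1$, the function $F_n^{(i)}$ vanishes on
$\xi_1=\xi_2$. In the same way it vanishes on all $u_j/u_k=1,p$.
Hence $f^{(i)}$ is holomorphic near $\Omega_n$.

For an arbitrary point put $\xi_{j+n}=x^{-1}\xi_j$ and count the
pairs $j<k$ with $1\leq j\leq n$ and $|\xi_j|>|\xi_k|$. Their
number is finite. It is zero exactly on $\Omega_n$, and it is
preserved by the rotation in (\ref{m2}). If it is positive, we may
assume after a rotation that $|\xi_1|>|\xi_2|$. Then (\ref{m1})
expresses $f^{(i)}$ by its value at $(\xi_2,\xi_1,\cdots)$, where
the number is smaller. The coefficient contains
$\Rc(\xi_2/\xi_1)$, which is regular there. By induction $f^{(i)}$
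is entire.
\qed

\section{Trace of intertwining operators}
We set
$$
\Tr^{(i)}_{m,n}(\zeta|\xi)=\tr_{V(\La_i)}\big(x^Dy^H
\Phi(\zeta_1)\cdots\Phi(\zeta_m)
\Psi^\ast(\xi_n)\cdots\Psi^\ast(\xi_1)\big)
\in V^{\ot m}\ot V^{\ot n},
$$
and define $g^{(i)}_{m,n}$ by
\begin{equation}
\Tr^{(i)}_{m,n}=\prod_{a<b}A_+(z_b/z_a)\prod_{a,j}A_0(u_j/z_a)
\prod_{j<k}A_-(u_j/u_k)\;g^{(i)}_{m,n}.
\label{gdef}
\end{equation}
Thus $g^{(i)}_{m,n}$ is $\tr(x^Dy^HX)$ divided by the product of
the functions $A_\sigma/\alpha_\sigma$. By Lemma \ref{poly} it is
a power series in $x$ whose coefficients are Laurent polynomials.
It satisfies (\ref{ex1}) and (\ref{ex2}), because
$A_\sigma/\alpha_\sigma$ is invariant under $w\mapsto1/w$. It also
satisfies
\begin{align}
g^{(i)}_{m,n}(x^{-1}\zeta_1,\zeta_2,\cdots,\zeta_m|\xi)
&=\prod_j(\zeta_1/\xi_j)\;Y
g^{(i+1)}_{m,n}(\zeta_2,\cdots,\zeta_m,\zeta_1|\xi),\label{cy1}\\
g^{(i)}_{m,n}(\zeta|x\xi_1,\xi_2,\cdots,\xi_n)
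&=\prod_a(\zeta_a/\xi_1)\;Y
g^{(i+1)}_{m,n}(\zeta|\xi_2,\cdots,\xi_n,\xi_1),\label{cy2}
\end{align}
where $Y$ acts on $V^{\ot m}$ and on $V^{\ot n}$ respectively.
These equations hold monomial by monomial. Indeed the trace and
the factors $A_\sigma$ are power series in the $m+n$ ratios
$\xi_1/\xi_2,\cdots,\xi_n/\zeta_m,\cdots,\zeta_2/\zeta_1$,
$x\zeta_1/\xi_1$. Carrying an operator round the trace permutes
these ratios and preserves the product of the $A_\sigma$. It
remains to commute this operator with those of the other type in
the normalized product.

The following proposition is proved in the appendix.

\begin{pro}\label{hol}
The series $g^{(i)}_{m,n}$ converges to a holomorphic function of
$(\zeta,\xi,x)$ on $(\C^\ast)^{m+n}\times\{|x|<|q|\}$.
\end{pro}

By (\ref{inv}) we have, for $p\neq q^4$,
\begin{align}
\Tr^{(i)}_{m,n}\big|_{\zeta_{a+1}=-q^{-1}\zeta_a}
&=\rho^{-1}\omega_{a,a+1}\Tr^{(i)}_{m-2,n},\label{r1}\\
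\lim_{\xi_j\to-q\xi_{j+1}}(1-q^{-2}u_j/u_{j+1})\Tr^{(i)}_{m,n}
&=\rho\,\omega_{j,j+1}\Tr^{(i)}_{m,n-2}.\label{r2}
\end{align}
On the right hand sides the two variables are omitted and $\omega$
is inserted in their places. Written for $g$, these are identities
between power series in $x$, and they follow from the
corresponding identities for the matrix elements of $X$.

For a linear form $\phi$ on $V^{\ot m}$ we define
\begin{equation}
F^{(i)}_n[\phi]=\prod_{a,j}A_0(u_j/z_a)\prod_{j<k}A_-(u_j/u_k)\;
\phi\big(g^{(i)}_{m,n}\big).
\label{Fphi}
\end{equation}

\begin{pro}\label{tower}
The family $F[\phi]$ is a tower.
\end{pro}

\proof
The axioms (I)--(III) follow from (\ref{par}), (\ref{ex2}),
(\ref{cy2}) and (\ref{A0}). For $p\neq q^4$, (IV) follows from
Proposition \ref{hol} and (V) from (\ref{r2}).

For $x=q^2$ we pass to the limit, as in \cite{P}. By (III) and
(II),
$$
F^{(i)}_n(\xi)=T(\xi_1/x)\,Y
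S_1(\xi_3/\xi_2)\cdots S_{n-2}(\xi_n/\xi_2)
F^{(i+1)}_n(\xi_3,\cdots,\xi_n,\xi_2,\xi_1/x).
$$
We apply (\ref{r2}) to the last two arguments. It shows that, for
$p\neq q^4$, the polar part of $F^{(i)}_n$ at $\xi_1=-x\xi_2/q$ is
\begin{equation}
{\rho\over1-q^{-2}p\,u_2/u_1}\,T(-\xi_2/q)\,Y
S_1(\xi_3/\xi_2)\cdots S_{n-2}(\xi_n/\xi_2)
\big(F^{(i+1)}_{n-2}\ot\omega\big).
\label{second}
\end{equation}
As $x\to q^2$ this pole merges with the pole at $\xi_1=-q\xi_2$.
Both residues have finite limits. So the resulting pole is simple
and its residue is their sum. This gives (V), and (IV) follows by
(I) and (II).
\qed

In \cite{JM} the matrix unit on the sites $1,\cdots,L$ with the row
indices $\ep'_a$ and the column indices $\ep_a$ acts on $V(\La_i)$
as
$$
\rho^L\,\Phi_{-\ep_1'}(-q^{-1}\eta_1)\cdots
\Phi_{-\ep_L'}(-q^{-1}\eta_L)\,
\Phi_{\ep_L}(\eta_L)\cdots\Phi_{\ep_1}(\eta_1).
$$
At the point (\ref{loc}) the factors $A_+(z_b/z_a)$ are finite and
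non-zero. Therefore the operators ${\cal O}\in{\rm End}(V^{\ot L})$
correspond bijectively to the linear forms $\phi$ on $V^{\ot2L}$,
in such a way that $F[\phi]$ is the family of form factors of
${\cal O}$. For $y=1$ it is (\ref{ff}).

\section{Completeness of local operators}

\begin{theo}\label{main}
Let $x$ and $\zeta$ be given by (\ref{loc}), with $L\geq1$. Then
the map which sends an operator to its form factors is an
isomorphism
$$
{\rm End}(V^{\ot L})\longrightarrow{\cal T}(\zeta).
$$
\end{theo}

We say that $\zeta$ is non-resonant if
$\pi_+(z_b/z_a)\pi_-(z_b/z_a)\neq0$ for all $a<b$.

\begin{theo}\label{level}
Let $0<|x|<|q|$, $x\neq-q^2$ and $m\geq1$, and let $\zeta$ be
non-resonant. Then $\phi\mapsto F[\phi]$ is an isomorphism from
$V^{\ast\ot m}$ to ${\cal T}(\zeta)$.
\end{theo}

Consider the homogeneous chain with $y=1$. The translation by one
site replaces ${\cal O}$ by
$\rho\sum_\ep\Phi_{-\ep}(-q^{-1}){\cal O}\Phi_\ep(1)$. Carrying
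$\Phi_\ep(1)$ round the trace and using (\ref{inv}), we see that it
replaces $F^{(i)}_n$ by $\prod_j\tau(\xi_j)^{-1}F^{(i+1)}_n$. This
operation is invertible, and it preserves (I)--(III) and (V).
Its inverse gives the form factors of operators on the sites
$\leq0$. Hence Theorem \ref{main} implies the following.

\begin{cor}\label{support}
Let $x=q^2$, $y=1$, and let $k<l$ be integers. A family
$F^{(i)}_n$ ($n$ even) consists of the form factors of an operator
on the sites $k+1,\cdots,l$ of the homogeneous chain if and only
if it satisfies (I)--(III), (V) with $T=1$, and
$$
F^{(i)}_n\prod_{j=1}^n
\theta_{q^4}(qu_j)^{l}\,\theta_{q^4}(q/u_j)^{-k}
$$
has no poles meeting $\Omega_n$ except simple annihilation poles.
The operator is unique.
\end{cor}

Extra poles at any finite number of fixed points of the $u$-torus
$\C^\ast/q^{4\Z}$ are covered in the same way. Each such point is
a zero or a pole of $\tau(\xi/\eta)$ for some $\eta$ as in
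(\ref{loc}). In the second case the above operation with
$\tau(\xi_j/\eta)^{-1}$ moves the extra pole to the zero. After
that Theorem \ref{main} applies.

Let ${\cal T}_n\subset{\cal T}(\zeta)$ be the subspace of towers
with $F^{(i)}_k=0$ for all $k<n$. Filtrations of this kind go back
to \cite{CM}\cite{S2}. By (V) and Lemma \ref{red} we have
injections
\begin{equation}
{\cal T}_n/{\cal T}_{n+2}\longrightarrow{\cal M}_{m,n}.
\label{gr}
\end{equation}

\begin{cor}\label{min}
In the situation of Theorem \ref{main} or Theorem \ref{level} the
maps (\ref{gr}) are isomorphisms, and
$\dim{\cal M}_{m,n}=2\binom mn$. In particular, in the case
(\ref{loc}) every non-zero minimal solution is the first non-zero
form factor of an operator on $L$ sites, and such an operator is
determined by $F_0,F_2,\cdots,F_{2L}$.
\end{cor}

The theorems are consequences of two propositions. The space
${\cal M}_{m,n}$ is the direct sum of its weight components. We
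label them by the numbers $n_\pm$ of indices equal to $\pm$.

\begin{pro}\label{count}
Let $0<|x|<|q|$, $m\geq0$ and $n\equiv m$ mod $2$.

\noindent
(i) If $n>m$, then ${\cal M}_{m,n}=0$.

\noindent
(ii) If $n=m\geq1$, then ${\cal M}_{m,n}$ is spanned by the two
solutions with
\begin{equation}
f^{(0)}+f^{(1)}=\prod_{j=1}^m\xi_j^{j-1}\;
\theta_x(-y^\mu\xi_1\cdots\xi_m/\gamma)\;v_\mu^{\ot m},
\qquad\mu=\pm.
\label{top}
\end{equation}
Here $f^{(0)}$, $f^{(1)}$ are given by the even and odd parts of
the theta function, in the order required by (I).

\noindent
(iii) If $n=m-2d$ with $d\geq1$, then the component $(n_+,n_-)$ of
${\cal M}_{m,n}$ has dimension at most
\begin{equation}
{m\over d}\binom{d+n_+-1}{n_+}\binom{d+n_--1}{n_-}.
\label{bound}
\end{equation}
\end{pro}

\begin{pro}\label{inj}
In the situation of Theorem \ref{main} or Theorem \ref{level},
$F[\phi]=0$ implies $\phi=0$.
\end{pro}

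\noindent
{\it Proof of Theorems \ref{main}, \ref{level} and Corollary
\ref{min}}.
The sum of (\ref{bound}) over $n_++n_-=n$ is
${m\over d}\binom{m-1}{n}=2\binom mn$. So Proposition \ref{count}
gives $\dim{\cal M}_{m,n}\leq2\binom mn$ for all $n$. By
(\ref{gr}),
$$
\dim{\cal T}(\zeta)\leq
\sum_{n\equiv m\ (2)}2\binom mn=2^m.
$$
By Propositions \ref{tower} and \ref{inj} the towers $F[\phi]$
form a subspace of dimension $2^m$. Hence they exhaust
${\cal T}(\zeta)$, and all the inequalities are equalities.
\qed

\section{Examples}
We consider the homogeneous chain with $y=1$.

\medskip\noindent
{\bf Example 1.}
Let $L=1$. Then ${\cal M}_{2,0}$ and ${\cal M}_{2,2}$ have
dimension two. The first corresponds to the operators $1$ and
$\sigma^z$. Thus the form factors of $\sigma^z$ are the only
solution of the axioms with $L=1$ which has weight zero and the
given vacuum expectation values. The second corresponds to
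$\sigma^\pm$. By (\ref{top}) their two particle form factors
$F_2^{(0)}+F_2^{(1)}$ are constant multiples of
$$
{\xi_2\,B(u_1/u_2)\,\theta_{q^2}(q\xi_1\xi_2)\over
\theta_{q^4}(qu_1)\theta_{q^4}(qu_2)}\;v_\mu\ot v_\mu .
$$

\medskip\noindent
{\bf Example 2.}
For $L=2$ the dimensions for $n=0,2,4$ are $2,12,2$. An operator
on two sites whose zero and two particle form factors vanish is a
linear combination of $\sigma^+_1\sigma^+_2$ and
$\sigma^-_1\sigma^-_2$.

\medskip
By the proof in section 6 the bound (\ref{bound}) is attained.
Apart from the factor $m/d$ it is the number of states of $n$
bosons of spin $1/2$ in $d=L-n/2$ orbitals. The loss of one
orbital for every two particles is Haldane's exclusion rule for
spinons \cite{H}. Here it appears as an exact statement about
local operators.

\section{Dimension of the space of minimal solutions}
In this section we prove Proposition \ref{count}. The case $n=0$
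is trivial, so let $n\geq1$.

Let $n>m$. Consider $(f^{(0)},f^{(1)})$ as a function of its last
variable. By (\ref{m2}) and (\ref{m1}) it satisfies an equation as
in Lemma \ref{liou} with $e=m-n+1<0$. Hence it is zero. This
proves (i).

Now let $n=m-2d$, $d\geq0$, and fix the weight $(n_+,n_-)$. A
direct application of Lemma \ref{liou} to ${\cal M}_{m,n}$ does
not give a sharp bound. We first pass to a simpler system, which
is built from the same homogeneous pieces.

\medskip\noindent
{\bf Step 1.}
Let $E$ be the multiplication by $\xi_1\cdots\xi_n$, and set
$$
(Cf)(\xi)=(\xi_1/x)^{-m}\,Yf(\xi_2,\cdots,\xi_n,\xi_1/x).
$$
Both operators interchange the parities $i=0,1$ in (I). We have
$CE=x^{-1}EC$, and $E$ preserves (\ref{m1}). The equation
(\ref{m2}) reads $f^{(i)}=\gamma Cf^{(i+1)}$.

Let ${\cal N}_e$ be the space of entire functions $f$ of the fixed
weight and of parity $i=0$, homogeneous of degree $e$, such that
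$C^kf$ satisfies (\ref{m1}) for all $k\in\Z$. The operators $C^2$
and $EC$ map ${\cal N}_e$ bijectively onto ${\cal N}_{e-2m}$ and
${\cal N}_{e-2d}$. So $\nu(e)=\dim{\cal N}_e$ has the periods $2m$
and $2d$.

For a minimal solution the homogeneous components of $f^{(0)}$ lie
in the spaces ${\cal N}_e$. Since $f^{(0)}=\gamma^2C^2f^{(0)}$,
the solution is determined by $2m$ consecutive components. Hence
the dimension which we want to estimate is at most
\begin{equation}
\sum_{e=1}^{2m}\nu(e).
\label{sumnu}
\end{equation}
For $d\geq1$ this equals ${m\over d}\sum_{e=1}^{2d}\nu(e)$.

For $\lambda\in\C^\ast$ let ${\cal P}_\lambda$ be the space of
entire functions $h$ of the fixed weight with
\begin{gather*}
h(\cdots,-\xi_j,\cdots)=\sigma^z_jh,\qquad
h(\cdots,\xi_{j+1},\xi_j,\cdots)=\Rc_j(\xi_j/\xi_{j+1})h,\\
h(x\xi_1,\xi_2,\cdots,\xi_n)
=\lambda\,\xi_1^{-2d}\,Yh(\xi_2,\cdots,\xi_n,\xi_1).
\end{gather*}
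If $f$ has parity $0$, satisfies (\ref{m1}) and is fixed by
$\lambda x^{-1}EC$, then $\prod_j\xi_j^{1-j}f$ belongs to
${\cal P}_\lambda$. For $h\in{\cal P}_\lambda$ the function
$\varphi(\xi)=h(\xi_1,\cdots,\xi_{n-1},\xi)$ satisfies
\begin{equation}
\varphi(x\xi)=\xi^{-2d}K(\xi)\varphi(\xi),\quad
K(\xi)=\lambda\,\Rc_{n-1}(x\xi/\xi_{n-1})\cdots
\Rc_1(x\xi/\xi_1)\,Y.
\label{one}
\end{equation}
The matrices $K(0)$ and $K(\infty)$ are diagonal. On a basis
vector with the last index $\mu$ they take the values
$\lambda y^{-\mu}q^{n_{-\mu}}$ and $\lambda y^{-\mu}q^{-n_{-\mu}}$.

The operator $(EC)^n$ acts on ${\cal N}_e$ as
$\kappa\,x^{-e}E^{-2d}$, with a constant $\kappa\neq0$ independent
of $e$. Therefore, for $f\in{\cal N}_e$ and $k\in\Z$,
\begin{equation}
(EC)^{nk}f=\kappa^k\,x^{dnk(k-1)-ke}\,E^{-2dk}f .
\label{gauss}
\end{equation}

\medskip\noindent
{\bf Step 2.} The case $d=0$.
By (\ref{gauss}) the space ${\cal N}_e$ is spanned by eigenvectors
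of $EC$. Each of them gives an element $h\neq0$ of some
${\cal P}_\lambda$. By (\ref{one}) the function $\varphi$ grows at
most like a power at $0$ and at $\infty$. So it is a Laurent
polynomial. If it is non-zero, its lowest and highest exponents
$l\leq l'$ satisfy
$$
x^l=\lambda y^{-\mu}q^{n_{-\mu}},\qquad
x^{l'}=\lambda y^{-\mu'}q^{-n_{-\mu'}}
$$
for some $\mu,\mu'$. Since $|y|=1$ we get
$|x|^{l'-l}=|q|^{-n_{-\mu}-n_{-\mu'}}$. This forces $l=l'$ and
$n_{-\mu}=0$.

Thus only the two extremal weights occur. For them $h$ is
symmetric, and so it is a multiple of
$(\xi_1\cdots\xi_n)^lv_\mu^{\ot n}$. The parity of $l$ is fixed by
$\mu$. Hence (\ref{sumnu}) is at most one for each extremal
weight. The functions (\ref{top}) satisfy (\ref{m1}) and
(\ref{m2}) by inspection. This proves (ii).

\medskip\noindent
{\bf Step 3.} The case $d\geq1$.
By (\ref{gauss}) the series $\sum_{k\in\Z}(\lambda x^{-1}EC)^kf$
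converges locally uniformly for $f\in{\cal N}_e$. It gives an
injection of ${\cal N}_1\oplus\cdots\oplus{\cal N}_{2d}$ into
${\cal P}_\lambda$, for every $\lambda$. So it suffices to prove,
for one value of $\lambda$, that
\begin{equation}
\dim{\cal P}_\lambda\leq
\binom{d+n_+-1}{n_+}\binom{d+n_--1}{n_-}.
\label{Pbound}
\end{equation}
We do this by evaluation on geometric strings, a device used for
scalar theta functions in \cite{FO}\cite{TV}.

Choose $b_1,\cdots,b_d$ such that
$b_l/b_{l'}\notin\pm q^{\Z}x^{\Z}$ for $l\neq l'$. For
${\bf k}=(k_1,\cdots,k_d)\in\Z_{\geq0}^d$ set
$|{\bf k}|=\sum k_l$ and
$$
\xi_{\bf k}=(b_1,qb_1,\cdots,q^{k_1-1}b_1,\ \cdots,\
b_d,qb_d,\cdots,q^{k_d-1}b_d).
$$
Since $h(\cdots,b,qb,\cdots)=\Rc(q)h(\cdots,qb,b,\cdots)$, the
value $h(\xi_{\bf k})$ for $|{\bf k}|=n$ lies in
$S^{k_1}V\ot\cdots\ot S^{k_d}V$. The direct sum of these spaces is
$S^n(V\ot\C^d)$. Its component of weight $(n_+,n_-)$ has the
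dimension on the right of (\ref{Pbound}).

It remains to show that, for generic $\lambda$, these values
determine $h$. Suppose that they all vanish. We prove
$h(\xi_{\bf k},\,\cdot\,)=0$ by descending induction on
$|{\bf k}|$. Let $|{\bf k}|<n$ and put
$\varphi(\xi)=h(\xi_{\bf k},\xi',\xi)$, where $\xi'$ consists of
$n-|{\bf k}|-1$ generic numbers.

By the induction hypothesis $h$ vanishes when $q^{k_l}b_l$ is
placed at the end of the $l$-th string. We move this argument to
the last place. It passes only the other strings and $\xi'$, so
the R matrices are regular. Together with the parity this shows
that $\varphi$ vanishes at the $2d$ points $\pm q^{k_l}b_l$. They
are distinct modulo $x^{\Z}$.

The matrix $K$ in (\ref{one}) is regular at $\pm x^jq^{k_l}b_l$,
$j\geq0$. Indeed the arguments of $\Rc$ which come from the $l$-th
string have modulus less than one, and the others are generic.
The eigenvalues of $K(0)$ are proportional to $\lambda$ and do not
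depend on $\xi'$. So, for $\lambda$ outside a countable set,
Lemma \ref{liou} gives $\varphi=0$. For ${\bf k}=0$ we obtain
$h=0$. This proves (\ref{Pbound}) and (iii).
\qed

\section{Linear independence of traces}
In this section we prove Proposition \ref{inj}. Put
$\xi^\ast=(c\zeta_m,\cdots,c\zeta_1)$.

\begin{lem}\label{value}
The component of $g^{(i)}_{m,m}(\zeta|\xi^\ast)$ with the indices
$\ep_1,\cdots,\ep_m$ and $\mu_1,\cdots,\mu_m$ is
\begin{equation}
(p;p)^m\prod_{a<b}{c\zeta_a\over\zeta_b}\,
\pi_+(z_b/z_a)\pi_-(z_b/z_a)\cdot
\chi_i(\ep)\prod_a\delta_{\ep_a,\mu_{m+1-a}},
\label{val}
\end{equation}
where
$\chi_i(\ep)=\tr_{V(\La_i)}(x^Dy^H\prod_ac^{h_{\ep_a}})$.
For $0<|x|<1$ the numbers $\chi_0(\ep)$ and $\chi_1(\ep)$ do not
both vanish.
\end{lem}

\proof
In the normalized product we move $\Psi^\ast(c\zeta_a)$ next to
$\Phi(\zeta_a)$. This produces the factor
$\prod_{a<b}c\zeta_a/\zeta_b$. With $w=z_b/z_a$, the four factors
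which connect the $a$-th and the $b$-th pair multiply to
$$
\alpha_+(w)\alpha_0(qw)\alpha_0(w/q)\alpha_-(w)
={1\over(1-q^2w)(1-q^{-2}w)}.
$$
Therefore the corresponding functions $A_\sigma$ multiply to
$1/\pi_+(w)\pi_-(w)$. Inside each pair we have
$A_0(q)/\alpha_0(q)=1/(p;p)$. What remains is the trace of
$x^Dy^H{\cal L}(\zeta_1)\cdots{\cal L}(\zeta_m)$. By Lemma
\ref{poly} only the terms $\delta_{\ep\mu}c^{h_\ep}$ contribute to
it. This gives (\ref{val}). The last assertion follows from
$h_0=1-h_1$ and the character formula
$$
\tr_{V(\La_i)}(x^Dt^{h_1})
={1\over(p;p)}\sum_{k\equiv i\ (2)}x^{k(k-1)/2}t^k,
$$
since these sums are the even and odd parts of
$(x;x)\theta_x(-t)$.
\qed

For non-resonant $\zeta$ Proposition \ref{inj} follows at once. In
the case (\ref{loc}) the factors $\pi_+$ in (\ref{val}) are
non-zero, but some of the factors $\pi_-$ vanish. We therefore
consider
$$
\bar g=g_{m,m}\Big/\prod_{j<k}\pi_-(u_j/u_k),
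$$
where the two values of $i$ are collected in one vector. It
satisfies (\ref{m1}). At $\xi=\xi^\ast$ the denominator cancels
the factors $\pi_-$ in (\ref{val}).

Let ${\bf a}=(x,\zeta)$ vary near the point ${\bf a}^0$ given by
(\ref{loc}). We take ${\bf a}$ generic, in the sense that
$p\neq q^4$ and no ratio $z_a/z_b$ $(a\neq b)$ lies in
$q^{2\Z}p^{\Z}$. By Lemma \ref{value} it suffices to prove
\begin{equation}
F[\phi]=0\ \hbox{at}\ {\bf a}^0
\quad\Longrightarrow\quad
\lim_{{\bf a}\to{\bf a}^0}\phi\big(\bar g(\zeta|\xi^\ast)\big)=0.
\label{goal}
\end{equation}
We assume the left hand side. By Proposition \ref{hol}, each
$\phi(g_{m,n})$ then tends to zero locally uniformly in $\xi$.

\medskip\noindent
{\bf Step 1.} Poles.
Let $U$ be a union of small disjoint discs centered at the
distinct points among the $c\eta_a$, and let $U'=-q^{-1}U$. We set
$$
P(s)=\prod_{a>L}(s-c\zeta_a),\qquad
Q(r)=\prod_{a\leq L}(r-c\zeta_a).
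$$
The roots of $P$ lie in $U$ and those of $Q$ in $U'$. For
$s\in U^k$ and $r\in U'^k$ let $G_k(s,r)$ be the value of
$\prod_{j<l}A_-(u_j/u_l)\,\phi(g_{m,2k})$ at $\xi=(s,r)$. Its only
poles in this domain are simple poles at $s_j=-qr_l$ and at
$s_j=-xr_l/q$. The matrices $S(s_j/s_l)$ and $S(r_j/r_l)$ are
regular there, because $|q|<|\eta_a/\eta_b|<|q|^{-1}$.

Put $\Theta(\xi)=\prod_{a=1}^m\theta_p(q\xi^2/z_a)$. To compute
the residue at $s_j=-qr_l$, we move $s_j$ and $r_l$ to the two
middle places and use (\ref{r2}) and (\ref{A0}). For the residue
at $s_j=-xr_l/q$, we move $s_j$ to the first and $r_l$ to the last
place, and use (\ref{cy2}) before (\ref{r2}). In both cases only
the regular matrices $S$ just mentioned occur. Hence the two
residues have the form
\begin{equation}
\Theta(r_l)\,W_1\,G_{k-1},
\qquad
\Theta(-r_l/q)\,W_2\,G_{k-1}.
\label{res}
\end{equation}
Here $G_{k-1}$ depends on the variables other than $s_j,r_l$. The
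matrices $W_1,W_2$ are holomorphic in the remaining variables and
in ${\bf a}$, including ${\bf a}={\bf a}^0$. The quotients
\begin{equation}
\Theta(r)/P(-qr),\qquad\Theta(-r/q)/Q(r)
\label{quot}
\end{equation}
are holomorphic in $(r,{\bf a})$ as well. Indeed the $a$-th factor
of each numerator vanishes at the zero of the $a$-th factor of the
denominator.

\medskip\noindent
{\bf Step 2.} Contour integrals.
Let $\psi$ be a covector valued function, holomorphic in
$(s,r,{\bf a})$ near $\bar U^k\times\bar U'^k\times\{{\bf a}^0\}$.
For $0\leq l\leq k$ define
$$
I_{k,l}(\psi)=\oint\cdots\oint\psi\,G_k(s,r)
\prod_{j=1}^k{ds_j\over2\pi iP(s_j)}{dr_j\over2\pi iQ(r_j)}.
$$
The variables $s_1,\cdots,s_l$ run over $\partial U$. The other
$s_j$ run over tiny circles round the roots of $P$, and all $r_j$
run over tiny circles round the roots of $Q$. These circles are so
small, depending on ${\bf a}$, that they enclose no pole of $G_k$.
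We claim that
\begin{equation}
\lim_{{\bf a}\to{\bf a}^0}I_{k,l}(\psi)=0.
\label{Ilim}
\end{equation}

If $l=k$, we replace the contour of each $r_j$ by the circles
concentric with those of $\partial U'$ and of half the radius. No
pole is crossed. On these fixed contours the integrand tends to
zero uniformly. This proves (\ref{Ilim}) for $l=k$, including the
case $k=0$.

If $l<k$, we enlarge the contour of $s_{l+1}$ to $\partial U$. We
get $I_{k,l+1}(\psi)$ and the contributions of the residues
(\ref{res}).

For the residue at $s_{l+1}=-xr_j/q$, the second quotient in
(\ref{quot}) removes the poles at the roots of $Q(r_j)$. The
factor $1/P(-xr_j/q)$ is regular inside the tiny circles. So the
integral over $r_j$ vanishes.

For the residue at $s_{l+1}=-qr_j$, the first quotient in
(\ref{quot}) absorbs the factor $1/P(-qr_j)$. The integrand is
then $1/Q(r_j)$ times a holomorphic function of $r_j$, and
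$G_{k-1}$ does not involve $r_j$. We may integrate $r_j$ over
$\partial U'$. The result is $I_{k-1,l}(\psi')$ with a holomorphic
$\psi'$.

Thus (\ref{Ilim}) follows by induction on $k-l$.

\medskip\noindent
{\bf Step 3.} Choice of $\psi$.
Let $k=L$ and $\Delta(s)=\prod_{j<l}(s_j-s_l)$. On
$U^L\times U'^L$ we have
$\prod_{j<l}B(u_j/u_l)=\Delta(s)\Delta(r)W$, where $W$ is
holomorphic and does not vanish. Therefore
$G_L=\Delta(s)\Delta(r)W\phi(\bar g)$.

Let $\ell$ be a constant covector. We take
$\psi=\Delta(s)\Delta(r)W^{-1}\ell$ on the connected component of
$U^L\times U'^L$ which contains $\xi^\ast$, and $\psi=0$ on the
others. The integral $I_{L,0}(\psi)$ is a sum of residues. Only
the points where $s$ is a permutation of the roots of $P$, and $r$
of those of $Q$, contribute. At such a point
$\Delta(s)^2\Delta(r)^2=\prod_jP'(s_j)Q'(r_j)$. Hence
$$
I_{L,0}(\psi)=\sum_\xi\ell\big(\phi(\bar g(\zeta|\xi))\big),
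$$
where $\xi$ runs over the permutations of $\xi^\ast$ which keep
each entry in its disc.

By (\ref{m1}), a transposition of two entries in the same disc
multiplies $\bar g$ by a matrix which tends to the identity. This
follows from $\Rc(1)=1$ and $\Rc(t)\Rc(t^{-1})=1$. So all terms of
the sum have the same limit as
$\ell(\phi(\bar g(\zeta|\xi^\ast)))$. By (\ref{Ilim}) this limit
is zero. Since $\ell$ is arbitrary we obtain (\ref{goal}). This
completes the proof of Proposition \ref{inj}.
\qed

\section{Discussion}
We have shown that the form factor axioms, with a bound on the
order of the extra poles, characterize the local operators of the
antiferromagnetic XXZ chain. In particular every solution obtained
by integrals as in \cite{KMQ}, if it satisfies (I)--(V) in the
case (\ref{loc}), is given by the trace of a spin operator. The
results concern the traces (\ref{ff}). They do not address the
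convergence of the matrix elements of finite chains to these
traces.

The bound on the order of the poles has to be uniform in $n$.
Otherwise one could add the form factors of infinitely many
operators $\sigma^+_1\cdots\sigma^+_L$, $L\geq1$. For each $n$
only finitely many of them contribute, so the sum satisfies the
functional equations. It is not a local operator.

For $sl_N$ with $N\geq3$ the problem remains open. The counting of
section 6 cannot be carried over without change. Already for
$m=n=1$ the equations of \cite{N1} for the normalized trace have
$N(N-1)$ entire solutions, while there are only $N$ traces. One
has to take into account the bound states and the obstructions to
extending a minimal solution. It would also be interesting to
treat the XYZ chain, for which Lemma \ref{liou} is not available.

\appendix
\section{Holomorphy of the normalized trace}
Here we prove Proposition \ref{hol}. We use Lemmas \ref{red},
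\ref{value} and Proposition \ref{count}. Lemma \ref{value} is an
identity of power series, and the other two statements do not
involve traces.

\medskip\noindent
{\bf Step 1.} The exponents in the coefficient of $x^k$ in
$g_{m,n}$ are $O(\sqrt k)$.

The coefficient in (\ref{ex2}) is $t^{-1}$ times a matrix which is
regular and invertible at $t=0$ and $t=\infty$. Hence, at a fixed
order in $x$, the highest exponents of the different variables
$\xi_j$ differ by less than $n$. The same holds for the lowest
exponents.

By (\ref{cy2}), a monomial of order $k$ with the exponent $e$ in
$\xi_1$ occurs in $g^{(i)}$ exactly when the corresponding
monomial of order $k+e$, with the exponent $e+m$ in $\xi_n$,
occurs in $g^{(i+1)}$. So if an exponent of absolute value $e$
occurs at order $k$, then an exponent of absolute value at least
$e-m-n$ occurs at an order at most $k-e+m+n$. We iterate this.
Since there are no negative orders, $e=O(\sqrt k)$. For the
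variables $\zeta_a$ we use (\ref{ex1}) and (\ref{cy1}) in the same
way.

\medskip\noindent
{\bf Step 2.} The function $g_{m,n}$ is meromorphic for $|x|<1$,
and its poles lie on hypersurfaces $x={\rm const}$.

For small $|x|$, and $(\zeta,\xi)$ in a suitable open set, the
trace converges and is given by a multiple contour integral
(\cite{JM}; \cite{N1}, section 10 and appendix A). A Laurent
polynomial of degree $O(\sqrt k)$ which is bounded by $M^k$ on a
fixed open set is bounded by $M^ke^{O(\sqrt k)}$ on any fixed
compact set. So by Step 1, $g_{m,n}$ is entire in $(\zeta,\xi)$
for small $|x|$.

The integrand and the prefactor are meromorphic for $0<|x|<1$.
Their poles lie on hypersurfaces $t=\kappa x^kt'$ or $x^k=\kappa$.
Here $t,t'$ are among the $z_a$, the $u_j$ and the integration
variables, $k\in\Z$, and $\kappa$ runs over a finite set.
Integration in one variable preserves this property. Indeed the
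analytic continuation of the integral is the integral over a
circle, corrected by the residues at the finitely many poles which
lie on the wrong side of the circle.

Hence $g_{m,n}$ is meromorphic with poles of these two kinds.
Every hypersurface $t=\kappa x^kt'$ with $t\neq t'$ meets the
region of small $|x|$, and so it is not a pole.

\medskip\noindent
{\bf Step 3.} There is no pole at $x=x_0$ if $0<|x_0|<|q|$.

Suppose the contrary and take $m+n$ minimal. Then $m+n>0$, since
$g_{0,0}$ is a character. Let $s\geq1$ be the order of the pole,
and $g'=\lim(x-x_0)^sg_{m,n}\neq0$. The function $g'$ is entire
and satisfies (\ref{ex1}), (\ref{ex2}), (\ref{cy1}), (\ref{cy2})
at $x=x_0$.

Let $n\geq2$ and consider
$(x-x_0)^s\prod_{j<k}A_-(u_j/u_k)g_{m,n}$ as a function of
$u_1/u_2$, with the other variables generic. Near $q^2$ it has, for
$x\neq x_0$, a simple pole at $q^2$ and possibly another one at
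$p/q^2$. By (\ref{r2}), (\ref{second}) and the minimality of
$m+n$, both residues tend to zero as $x\to x_0$. So the limit is
regular at $u_1/u_2=q^2$. By Lemma \ref{red}, for fixed $\zeta$
each type I component of $g'/\prod_{j<k}\pi_-(u_j/u_k)$ belongs to
${\cal M}_{m,n}$. For $n\leq1$ this holds trivially. By
Proposition \ref{count} (i) we get $n\leq m$.

Next suppose that $m\geq n+2$. By (\ref{r1}) and the minimality of
$m+n$, $g'$ vanishes on $\zeta_{a+1}=-q^{-1}\zeta_a$. By
(\ref{ex1}) and (\ref{par}) it vanishes at the $2(m-1)$ points
$\zeta_1=\pm q\zeta_b$, $b\geq2$. We take the other variables
generic. By (\ref{cy1}) and (\ref{ex1}), as a function of
$\zeta_1$ it satisfies an equation as in Lemma \ref{liou} with
$e=m+n-1$. The poles of $K$ are at $x_0\zeta_1=\pm q^{-1}\zeta_b$,
and they are not among the points $\pm x_0^kq\zeta_b$, $k\geq0$.
Since $2(m-1)>e$ we get $g'=0$, a contradiction.

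Hence $m=n$. By Proposition \ref{count} (ii), for fixed generic
$\zeta$ each type I component of $g'/\prod\pi_-$ is a linear
combination of the two solutions (\ref{top}). The expression
(\ref{val}) has no pole at $x_0$, so $g'(\zeta|\xi^\ast)=0$. But
the two parts $f^{(0)}$, $f^{(1)}$ of (\ref{top}) have no common
zero. So the coefficients vanish and $g'=0$. This contradiction
proves Proposition \ref{hol}.
\qed

\end{document}
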